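# Supply Chain Logistics with Small Annealing Problems and Provable Fleet Sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

Weinberg et al. routed the trucks of a commercial supply chain by solving one quadratic unconstrained binary optimization (QUBO) problem per truck. Their instances have about 2500 variables for 23 facilities, and their workflow guarantees neither complete delivery nor a small fleet. We give two workflows for this multi-leg routing problem that deliver every box and have worst-case bounds on the number of trucks.

The first uses QUBOs with at most $2n-2+\lceil\log_2(n+1)\rceil$ variables for $n$ facilities, which is 49 when $n=23$. Suppose that the number of legs and the asymmetry of driving times are bounded, and that each itinerary leaves a constant fraction of the driving window unused. Then the fleet is within a factor $O(\log^4 n)$ of optimal if the QUBOs are solved to a constant factor. It is within $O(n^{1/3}\log^7 n)$ in classical polynomial time, whatever the annealer returns. Direct use of the best dial-a-ride algorithm that we know of gives only $\tilde O(n^{1/2})$.

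The second workflow allows an arbitrary time matrix and needs no spare time. For itineraries with $L$ legs and inputs of size polynomial in $n$, it has ratio $O(L^2n^{2/5+\eta})$ for any fixed $\eta>0$.

## I. Introduction

Quantum annealers accept only small problems, so a large logistics task must be broken into pieces before they can help. Weinberg, Sanches, Ide, Kamiya and Correll [1] did this for the supply chain of Aisin Corporation, in which roughly 350,000 boxes move among 23 facilities within a fixed driving window. Some boxes must stop at an intermediate facility. Their workflow builds a binary polynomial for one truck, minimizes it, estimates the demand served, and repeats. In simulation, 61 trucks delivered up to 99.39% of the demand.

Two difficulties remain. The QUBOs are too large to embed directly on an annealer. Also, the polynomial only estimates what a route carries, so even its exact minimum implies nothing about the fleet. Later work on this problem uses learned routing policies [2, 3] and is likewise empirical.

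Guarantees are known for a simpler relative, the non-preemptive dial-a-ride problem. It has one leg per box, symmetric times and no window, and its objective is total driving time. After Charikar and Raghavachari [4], Gupta et al. [5] obtained a ratio of $\tilde O(n^{1/2})$. Chlamtáč [6] improved this to $n^{0.3+\eta}$, and Zhao and Xiao [7] to $O(n^{1/4}\log^{12}n)$.

These algorithms may return a route much longer than the optimal one, which a window forbids. A route that is $f$ times too long can be cut into $f$ pieces, but pickups and deliveries then fall into $f^2$ pairs of pieces. The exponent $1/4$ thus becomes $1/2$. The method of [7] also relies on tree embeddings, which do not apply to an arbitrary time matrix.

In this work we lower the exponent for fleet size to $1/3$ under mild assumptions, and to $2/5+\eta$ for general time matrices and exact windows. We know of no earlier approximation guarantee for the general case. We also replace the single-truck polynomial of [1] by a QUBO of linear size whose solution quality provably controls the fleet size. Borrowed techniques are credited where they appear.

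### Outline

Section II defines the problem and states the results. Section III gives two optimization subroutines. Section IV constructs the QUBO and a classical solver for it, and Section V builds the first workflow from them. Section VI treats arbitrary time matrices. Section VII discusses what the bounds imply in practice.

## II. Vehicle Routing Problems

### A. The Logistical Routing Problem

We use the following precise version of the logistical routing problem (LRP) of [1].

- *Nodes.* There are $n\ge2$ nodes, each appearing in some itinerary. Driving times $T_{uv}$ are positive for $u\neq v$. Since trucks may pass through nodes, we assume the triangle inequality.
- *Boxes.* There are $m$ indivisible boxes. Box $a$ has a volume $V_a\in(0,1]$ and an itinerary of at most $L$ *legs*, each joining two distinct nodes. The rank-3 demand of [1] has $L=2$.
- *Trucks.* Trucks have capacity 1, may start anywhere, and may wait. Loading takes no time. Each leg is carried by one truck without being set down. The legs of a box are carried in order, possibly by different trucks.
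- *Window.* A schedule is feasible if all boxes arrive by time $W$.

Let $t_a$ be the sum of the driving times along the itinerary of box $a$. We assume $t_a\le W$, since otherwise no feasible schedule exists. Let OPT be the least number of trucks in a feasible schedule, and let $\kappa=\max_{u\ne v}T_{uv}/T_{vu}$.

### B. Guarantees

Every QUBO $f$ that we construct has $\min f\le0$. A solver has *quality* $\alpha\ge1$ if it returns an assignment of value at most $(\min f)/\alpha$. We allow $\alpha=\infty$, meaning that nothing is assumed of the solver.

**Theorem 1.** Let $0<\varepsilon\le1$. There is a randomized polynomial-time workflow, calling a solver on QUBOs with at most $2n-2+\lceil\log_2(n+1)\rceil$ variables, that delivers every box $a$ by time $t_a+\varepsilon W$. With probability at least $1-1/n$, it uses at most

$$O\!\left(\kappa^2(L/\varepsilon)^3\,\lambda\log^4 n\right)\cdot\mathrm{OPT}$$

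trucks, where $\lambda=\min\{\alpha,\;n^{1/3}\log^3 n\}$. In particular, the schedule is feasible if $t_a\le(1-\varepsilon)W$ for every box.

**Theorem 2.** Suppose that $W$ and the driving times are integers, and put $N=nmW$. For every fixed $\eta>0$, a deterministic classical algorithm, running in time polynomial in $N$ and the input length, finds a feasible schedule with at most

$$O\!\left(L^2n^{2/5}N^{\eta}\right)\cdot\mathrm{OPT}$$

trucks. No bound on $\kappa$ and no spare time are required.

## III. Binary Optimization Subroutines

### A. Bilinear Objectives

A box is served only if both of its endpoints are visited, so our objectives are bilinear. Let $M$ be a matrix with entries in $[0,1]$ and at most $n$ rows and columns. Write $M(X,Y)$ for the sum of the entries in $X\times Y$.

Let $\mathcal A$ be a family of row sets and $\mathcal B$ a family of column sets, both closed under taking subsets. Assume that each family has an *oracle*: given nonnegative weights, it returns a member with at least $1/\gamma$ of the maximum weight. Put $J=\log_2(4n)$.

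The next lemma combines greedy blocks with neighborhoods of a single row. These ideas come from the densest subgraph algorithm of Feige, Kortsarz and Peleg [8], and versions for trees appear in [5, 6, 7]. Our version never enlarges the feasible families.

**Lemma 1.** With polynomially many oracle calls, one can find a pair in $\mathcal A\times\mathcal B$ whose value $\nu$ has the following property. For all $A\in\mathcal A$ and $B\in\mathcal B$ with $K=M(A,B)>0$, there is a set $S\subseteq B$ with $K_0=M(A,S)\ge K/(2J)$ such that

$$\nu\ge\frac{K_0|S|}{8\gamma^2n},\qquad \nu^2\ge\frac{K_0^3}{2048\,\gamma^4|A|\,n}.\tag{1}$$

*Proof.* Columns $j\in B$ with $M(A,j)<K/(2n)$ contribute at most $K/2$. The other column sums lie in at most $J$ ranges of the form $[x,2x)$. Let $S$ consist of the columns in the range that contributes most, and put $b=|S|$. Then $K_0\ge K/(2J)$, and every $j\in S$ has

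$$K_0/(2b)\le M(A,j)\le2K_0/b.$$

The algorithm tries every $b\le n$ and returns the best of the pairs described below.

*Blocks.* Ask the oracle for a set with many unused columns, and repeat as long as it supplies at least $b/(4\gamma)$ of them. This gives at most $4\gamma n/b$ disjoint blocks in $\mathcal B$. Let $R$ be their union. Since $S\setminus R\in\mathcal B$, the stopping rule implies $|S\setminus R|<b/4$. Hence $S'=S\cap R$ satisfies $M(A,S')\ge K_0/2$.

Put $\Delta=M(A,R)\ge K_0/2$. The row oracle finds $X$ with $M(X,R)\ge\Delta/\gamma$. Pairing $X$ with its best block gives

$$\nu\ge\frac{\Delta b}{4\gamma^2n}.\tag{2}$$

This proves the first inequality.

*Neighborhoods.* For each row $s$, use the weights $M(s,\cdot)$ to extract disjoint sets $Y_1,Y_2,\ldots\subseteq R$ with the oracle, until no weight remains. Pair each $Y_i$ with the row oracle's answer for the weights $M(\cdot,Y_i)$.

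To analyze this step, put $d_s=M(s,S')$ and $g_s=M(s,R)$. The sum of $d_s$ over $A$ is at least $K_0/2$. Rows with $d_s<K_0/(8|A|)$ contribute at most $K_0/8$ to this sum, and so do rows with $g_s>8\Delta d_s/K_0$. Fix a row $s\in A$ of neither kind.

While the unused part of $S'$ has weight at least $d_s/2$, the next set has weight at least $d_s/(2\gamma)$. So after at most $2\gamma g_s/d_s\le16\gamma\Delta/K_0$ steps, the extracted sets contain weight $d_s/2$ from $S'$. As entries are at most 1, they contain at least $d_s/2$ columns of $S'$. Some $Y_i$ therefore contains at least $K_0^2/(256\gamma|A|\Delta)$ columns of $S$. Each of these has $M(A,j)\ge K_0/(2b)$, so

$$\nu\ge\frac{K_0^3}{512\,\gamma^2|A|\,b\,\Delta}.$$

Multiplying by (2) gives the second inequality. ∎

### B. Chains of Moves

Let $\Sigma$ be a finite partially ordered set of *states*. For each $x\preceq y$ there is a family of *moves* from $x$ to $y$, including an empty move. A move covers a set of nonnegatively weighted tokens, and each token counts only once.

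The following recursion is in the style of the recursive greedy algorithm of Chekuri and Pál [10] and the polynomial-time submodular orienteering algorithm of Rohwedder and Zenklusen [11]. We include a proof because we need the loss to be additive in the loss of the subroutine.

**Lemma 2.** Suppose that, given $x\preceq y$ and the tokens already covered, a subroutine finds a move from $x$ to $y$ that covers at least $1/\gamma_0$ of the maximum possible new weight. Then at most $(d|\Sigma|^2)^r$ calls find a sequence of moves from $x$ to $y$ that covers at least $1/(\gamma_0+rd)$ times the new weight of any sequence of at most $d^r$ moves from $x$ to $y$.

*Proof.* We use induction on $r$, the case $r=0$ being the hypothesis. Let $\Pi_0(x)$ be empty. For $i=1,\ldots,d$ and each state $z$, let $\Pi_i(z)$ be the best sequence obtained by extending some $\Pi_{i-1}(z')$ from $z'$ to $z$. The extension is made by the depth-$(r-1)$ algorithm, with the tokens of $\Pi_{i-1}(z')$ treated as covered. Return $\Pi_d(y)$.

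Split a comparison sequence of new weight $F$ at states $x=z_0,\ldots,z_d=y$ into parts of at most $d^{r-1}$ moves. Let $F_i$ be the new weight of part $i$ on its own, so that $\sum_iF_i\ge F$. Let $\nu_i$ be the new weight of $\Pi_i(z_i)$, and put $\gamma'=\gamma_0+(r-1)d$. Then $\nu_i\ge\nu_{i-1}$, and induction gives

$$\gamma'(\nu_i-\nu_{i-1})\ge F_i-\nu_{i-1}.$$

Summing over $i$ yields $\gamma'\nu_d\ge F-d\nu_d$. ∎

## IV. Single Truck QUBO

In this section and the next, lengths are measured in the metric $D_{uv}=T_{uv}+T_{vu}$. A route in a feasible schedule has length at most $W'=2\kappa W$. We put $\delta=\varepsilon W/(5L)$.

Suppose that for each ordered pair of nodes there is at most one *bundle* of boxes to move, of volume at most $1/2$. Give it the integer weight $w_{uv}=\lceil n^2\cdot\text{volume}\rceil$, and put $w_{uv}=0$ if there is no bundle. Bundles of total weight at most $n^2$ fit on one truck. For a node set $Z$, write $w(Z)=\sum_{u,v\in Z}w_{uv}$.

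The QUBO will decide only which nodes to visit. Their order is recovered classically, so no variable needs a time index.

### Clusters

Fix a node $o$ and a length $\beta$, and keep only the nodes within distance $\beta$ of $o$. Put $h=\lceil\log_2n\rceil+1$, and choose units in which $\beta=2^{h-1}$.

We use the theorem of Fakcharoenphol, Rao and Talwar [9] in the following form. In polynomial time one can sample nested partitions $P_0,\ldots,P_h$ of these nodes, with $P_h$ a single cluster, such that clusters of $P_\ell$ have diameter at most $2^\ell$ and

$$\sum_\ell 2^\ell\Pr[P_\ell\text{ separates }u,v]\le C_0h\,D_{uv}$$

for an absolute integer constant $C_0$. Let $N_\ell(Z)$ be the number of clusters of $P_\ell$ that meet $Z$, and define

$$c(Z)=\sum_{\ell=0}^h2^\ell N_\ell(Z),\qquad \Gamma=(C_0+4)\,h\,2^h.$$

The cost $c$ stands in for route length in both directions.

- *Short walks are cheap.* Suppose that a walk of length at most $\beta$ visits $Z\ni o$. Then $N_\ell(Z)$ is at most one more than the number of consecutive nodes of $Z$ separated by $P_\ell$. Hence $\mathbb E\,c(Z)\le2^{h+1}+C_0h\beta\le\Gamma/2$, and $c(Z)\le\Gamma$ with probability at least $1/2$.
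- *Cheap sets have short tours.* Choose a representative in $Z$ for each cluster meeting $Z$. Join it to the representative of the parent cluster, and join each node of $Z$ to its level-0 representative. This connects $Z$ with length at most $2c(Z)+n\le3c(Z)$. Doubling a spanning tree gives a closed tour of length at most $6c(Z)$.

The *selection problem* is to maximize $w(Z)$ subject to $c(Z)\le\Gamma$. Denote its optimum by $k$.

### Binary Variables

The distinct clusters, together with all singletons, form a laminar family of at most $2n-1$ sets. Give each set $S$ the cost $c_S=\sum_{\ell:\,S\in P_\ell}2^\ell$. Every set other than the root has a parent $\pi(S)$ and a binary variable $z_S$. The root has $z=1$. We write $z_u$ for $z_{\{u\}}$.

Put $q=\lceil\log_2(n+1)\rceil$, $Q=2^q-1$ and $\hat c_S=\lfloor Qc_S/\Gamma\rfloor$. With slack bits $s_0,\ldots,s_{q-1}$ and the penalty $A_{\rm pen}=1+\sum_{u,v}w_{uv}$, define

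$$f=-\sum_{u,v}w_{uv}z_uz_v+A_{\rm pen}\sum_Sz_S\,(1-z_{\pi(S)})+A_{\rm pen}\Big(\sum_S\hat c_Sz_S-\sum_i2^is_i\Big)^2,\tag{3}$$

where $S$ ranges over the non-root sets. This is a QUBO with at most $2n-2+q$ variables.

**Lemma 3.** If $k>0$, a solver of finite quality $\alpha$ applied to (3) yields a set $Z$ with $c(Z)\le4\Gamma$ and $w(Z)\ge k/\alpha$.

*Proof.* For an optimal selection, set $z_S=1$ exactly when $S$ meets it. Then $\sum_S\hat c_Sz_S\le Q$, so the slack bits can cancel the last term. Thus $\min f\le-k$, and the solver returns a value of at most $-k/\alpha$.

A nonzero penalty would make $f$ positive, so both penalties vanish. Put $Z=\{u:z_u=1\}$. Then $w(Z)\ge k/\alpha$, and $z_S=1$ for every $S$ meeting $Z$. The root costs at most $\Gamma$ and $Q\ge n$, so

$$c(Z)\le\Gamma+(\Gamma/Q)(Q+2n)\le4\Gamma.\qquad∎$$

### A Classical Solver

Applied to the nodes themselves, Lemma 1 is effective only when the optimal selection has large average degree. We arrange this by passing to a suitable level of clusters. Zhao and Xiao [7] also move endpoints up a hierarchy, but they spend a budget about $n^{1/4}$ times too large. Here the budget grows only by a constant factor.

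**Lemma 4.** In polynomial time one can find $Z$ with $c(Z)\le10\Gamma$ and $w(Z)=\Omega\big(k/(n^{1/3}h^3)\big)$.

*Proof.* The optimum $k$ is an integer at most $n^4$, so we may try every value and keep the heaviest output of cost at most $10\Gamma$. Assume $k>0$, let $Z^*$ be optimal, and put

$$\rho=\lceil n^{1/3}\rceil,\qquad\mu_\ell=\frac{k\,2^\ell}{\rho\,\Gamma}\le\frac{k}{\rho h}.$$

A *cell* at level $\ell$ is a product of two clusters of $P_\ell$. Starting from $w_0=w$, obtain $w_{\ell+1}$ from $w_\ell$ by erasing every level-$\ell$ cell whose $w_\ell$-weight is less than $\mu_\ell$. For a level-$\ell$ cell $P$, let $m_\ell(P)=\min\{\mu_\ell,w_\ell(P)\}$.

*Step 1: a cell can be served cheaply.* We claim that $P$ contains pairs of total weight at least $m_\ell(P)$ that meet at most $2m_\ell(P)/\mu_j$ cells of level $j$, for every $j<\ell$.

A level-$j$ cell meeting the support of $w_\ell$ has $w_\ell$-weight at least $\mu_j$. This is because it survived step $j$, and later steps erase it entirely or not at all. If $m_\ell(P)=w_\ell(P)$, we take the whole support in $P$.

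Otherwise, list the support so that every lower cell is contiguous, and take the shortest prefix of weight at least $\mu_\ell$. The level-$j$ cells that it meets, apart from the last, have total weight less than $\mu_\ell$. It therefore meets at most $\mu_\ell/\mu_j+1\le2\mu_\ell/\mu_j$ of them.

*Step 2: some level has a heavy pair of cheap cluster sets.* Let $\mathcal A_\ell$ consist of the sets of level-$\ell$ clusters whose cost on levels $\ell,\ldots,h$ is at most $\Gamma$. This family has an exact oracle, by the standard knapsack dynamic program on a tree with the integer budget $\Gamma=O(n\log n)$. We find $\ell$ and $X,Y\in\mathcal A_\ell$ such that the cells of $X\times Y$ have total $m_\ell$-weight $\Omega(k/(\rho h^3))$.

For the analysis, apply the same erasing process to the restriction $g$ of $w$ to $Z^*\times Z^*$. By induction, $g_\ell\le w_\ell$. If $g_h$ has total weight at least $k/2$, then the top cell has $m_h$-weight $\mu_h=\Omega(k/(\rho h))$, and we take $X=Y=P_h$.

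Otherwise some step $\ell<h$ erases weight at least $k/(2h)$ from $g_\ell$. The amount erased in a cell $P$ is at most $m_\ell(P)$. Let $A\in\mathcal A_\ell$ be the set of clusters meeting $Z^*$, and let $M=m_\ell/\mu_\ell$. Since $|A|\le\Gamma/2^\ell$,

$$K=M(A,A)\ge\frac{k}{2h\mu_\ell}\ge\frac{\rho|A|}{2h}.$$

Apply the second inequality of (1) with $\gamma=1$ and $J\le2h$. Using $\rho^3\ge n$, we obtain $X,Y\in\mathcal A_\ell$ with

$$M(X,Y)=\Omega\!\left(\frac{K}{h^{3/2}}\sqrt{\frac{K}{|A|\,n}}\right)=\Omega\!\left(\frac{K}{\rho h^2}\right).$$

Multiplying by $\mu_\ell$ gives the required weight. The algorithm tries every $\ell$.

*Step 3: trimming.* Take cells of $X\times Y$ until their total $m_\ell$-weight $\omega$ reaches $k/(\rho h)$ or none remain. Then $\omega\le2k/(\rho h)$ and $\omega=\Omega(k/(\rho h^3))$. Serve each chosen cell as in Step 1, and let $Z$ be the set of endpoints used, so that $w(Z)\ge\omega$.

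Levels $\ell$ and above cost at most $2\Gamma$. A level $j<\ell$ costs at most $2^j\cdot4\omega/\mu_j\le8\Gamma/h$. Hence $c(Z)\le10\Gamma$. ∎

### From Nodes to a Run

A *run* consists of a pickup walk followed by a delivery walk, each of length at most $\delta$, and a load of volume at most 1 carried from the first to the second. Its length includes the drive between the two walks. Its *price* is the smaller of its length and $\delta$.

A *search* tries every $o$ and every $\beta=2^i\min_{u\ne v}D_{uv}<2W'$ with $i\ge0$. For each choice it samples partitions and applies Lemmas 3 and 4. It converts every resulting set of cost at most $10\Gamma$ into a run, as in the next proof.

**Lemma 5.** Suppose that a walk of length $\beta^*\le W'$ visits a set $Z^*$ with $k^*=\min\{w(Z^*),n^2\}>0$. With probability at least $1/2$, a search finds a run whose price per unit weight is

$$O\!\left(\lambda\,\frac{W'}{\delta}\log^2n\right)\frac{\beta^*}{k^*}.$$

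*Proof.* Consider $o\in Z^*$ and $\beta\in[\beta^*,2\beta^*)$. With probability at least $1/2$ we have $c(Z^*)\le\Gamma$. One of the two solvers then gives a set $Z$ with $w(Z)=\Omega(k^*/\lambda)$ and a closed tour of length $C=O(\beta^*\log n)$.

Cut the tour into $p=\lfloor C/\delta\rfloor+1$ pieces of length at most $\delta$. Some ordered pair of pieces has bundles of weight at least $w(Z)/p^2$ going from the first piece to the second. Load these bundles until the next would bring the weight above $n^2$. Each bundle weighs at most $\lceil n^2/2\rceil$, so the load has weight at least

$$\min\{w(Z)/p^2,\;n^2/2\}=\Omega\big(k^*/(\lambda p^2)\big).$$

The price is at most $\min\{3C,\delta\}$, and $p^2\min\{3C,\delta\}=O(C+C^2/\delta)$. The bound follows from $\delta\le W'$ and $\beta^*\le W'$. ∎

## V. Supply Chain Workflow

We now prove Theorem 1. The workflow keeps the loop structure of [1], but each iteration removes actual boxes instead of an estimate of demand.

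**Algorithm 1: Truck Loop**

```
assign every leg to a wave
for each wave:
    merge its legs into bundles
    give each bundle of volume > 1/2 its own direct run
    while bundles remain:
        choose a run with best_run and remove its bundles
    pack the runs onto trucks
```

The steps are as follows.

- *Waves.* Wave $s$ starts at time $s\delta$ and has its own trucks. The first leg of every box is in wave 0. If a leg $(u,v)$ is in wave $s$, the next leg of that box is in wave $s+\lceil T_{uv}/\delta\rceil+4$. There are at most $10L/\varepsilon$ waves.
- *Bundles.* Start with one bundle per leg. Merge two bundles with the same endpoints whenever both have volume at most $1/2$. For each ordered pair, at most one such *small* bundle remains.
- *`best_run`.* Perform $\lceil\log_2(10n^3L/\varepsilon)\rceil$ independent searches. Also consider the direct run of each remaining bundle. Return the run of least price per unit weight.
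- *Packing.* A run of length at least $\delta$ gets its own truck. Shorter runs share trucks, as described in Section V B.

Let $\Lambda\le W'\cdot\mathrm{OPT}$ be the total length of the routes in an optimal schedule. We fix one wave and compare its runs with this schedule.

### A. Total Price

A leg $(u,v)$ rides a distance of at least $D_{uv}$ in the optimal schedule, and no load exceeds 1. The direct runs of the large bundles therefore have total price at most $2\Lambda$.

For the small bundles we use a weighted form of the structure theorem of Gupta et al. [5].

**Lemma 6.** There are walks $\sigma$ of lengths $\beta_\sigma\le W'$, with $\sum_\sigma\beta_\sigma=O(\Lambda\log n)$, and fractions $\varphi_{e\sigma}\ge0$ with the following properties. Each small bundle $e$ has $\sum_\sigma\varphi_{e\sigma}=1$. If $\varphi_{e\sigma}>0$, then $\sigma$ visits both ends of $e$. Finally, $\sum_e\varphi_{e\sigma}w_e\le2n^2$ for every $\sigma$.

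*Proof.* Parametrize each optimal route by distance driven, so that each leg in a small bundle rides along an interval. If that interval is shorter than $\Lambda/n^2$, assign the leg to the direct walk between its endpoints. There are at most $n^2$ such walks, of total length at most $\Lambda$.

The other intervals fall into $O(\log n)$ classes of lengths $[2^j,2^{j+1})$. An interval $[x,x')$ in class $j$ contains a multiple $y$ of $2^j$. Assign its leg to the part of the route lying within $2^{j+1}$ of position $y$. All legs assigned there are on board just after $y$, so their volume is at most 1. A route of length $x\ge2^j$ gives at most $2x/2^j$ such walks, each of length at most $2^{j+2}$. Each class thus contributes length at most $8\Lambda$.

Let $\varphi_{e\sigma}$ be the fraction of the volume of $e$ assigned to $\sigma$. Rounding adds less than 1 to each of at most $n^2$ weights, so $\sum_e\varphi_{e\sigma}w_e\le n^2+n^2$. ∎

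Suppose that the remaining bundles have total weight $w_{\rm rem}$, and let $k_\sigma$ be the sum of $\varphi_{e\sigma}w_e$ over them. Since $\sum_\sigma k_\sigma=w_{\rm rem}$, some walk has $\beta_\sigma/k_\sigma=O(\Lambda\log n)/w_{\rm rem}$. Lemma 5 applies to this walk with $k^*\ge k_\sigma/2$.

Each wave has at most $n^2$ iterations. By the number of repetitions in `best_run`, the bound of Lemma 5 holds in all iterations of all waves with probability at least $1-1/n$.

The weights are integers summing to at most $n^4$. The ratios (weight removed)$/w_{\rm rem}$ therefore sum to at most $1+4\ln n$ over the loop. The total price of the wave is consequently

$$\Phi=O\!\left(\lambda\,\frac{W'}{\delta}\,\Lambda\log^4n\right).\tag{4}$$

### B. Packing and Timing

Find a spanning forest of the nodes that minimizes $F+\delta m'$, where $F$ is its length and $m'$ its number of components. This is a minimum spanning tree with the edges longer than $\delta$ removed. The optimal routes visit all nodes, so $F+\delta m'\le\Lambda+\delta\,\mathrm{OPT}$.

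Close each run shorter than $\delta$ by returning to its first node, which at most doubles its length. Walk around each doubled tree, and perform each closed run when its first node is first reached. The steps of this walk are tree edges and closed runs, and each has length at most $2\delta$.

Cut the walk between steps whenever the accumulated length reaches $\delta$, and give each portion a truck. Every portion has length at most $3\delta$. Including the long runs, the number of trucks in the wave is at most

$$m'+\frac{2F+2\Phi}{\delta}\le2\,\mathrm{OPT}+\frac{2(\Lambda+\Phi)}{\delta}.$$

Substitute (4), $\Lambda\le W'\cdot\mathrm{OPT}$ and $W'/\delta=10\kappa L/\varepsilon$, and multiply by the number of waves. This gives the fleet bound of Theorem 1.

It remains to check the timing. A shared truck finishes within $3\delta$ of the start of its wave. If a long run carries the leg $(u,v)$, the drive between its two walks takes at most $T_{uv}+2\delta$, so the run finishes within $T_{uv}+4\delta$. Every leg therefore arrives by the time the wave of the next leg starts. Box $a$ is delivered by time $t_a+5L\delta=t_a+\varepsilon W$, whatever the random choices and the solver's answers. This proves Theorem 1. ∎

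## VI. Arbitrary Time Matrices

Without symmetry there are no cluster hierarchies of the kind used above, and without spare time there are no waves. We prove Theorem 2 by a different truck loop. Rounding all loading and unloading times down preserves feasibility, so we use integer times.

A *state* is a pair $(u,s)$ of a node and a time in $\{0,\ldots,W\}$. Put $(u,s)\preceq(v,t)$ if $t\ge s+T_{uv}$. A truck's route is a chain of states.

In every use of Lemma 2 we take $d=\lceil N^\eta\rceil$ and $r=\lceil2/\eta\rceil$, so that $d^r\ge\max\{n^2,W\}$. We put $\gamma=1+rd=O(N^\eta)$, and rescale $\eta$ at the end.

### A. Multi-Leg Demand as a Covering Problem

A *ride* $(a,j,s,t)$ reserves space on a truck for leg $j$ of box $a$, from loading at time $s$ to unloading at time $t$. A *plan* is a route with reserved rides that respect the capacity. Reservations that turn out to be unnecessary can be canceled.

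For a box with $\ell$ legs, a *cut* is an integer vector

$$0=\theta_0\le\theta_1\le\cdots\le\theta_\ell=W+1.$$

A ride $(a,j,s,t)$ *hits* this cut of $a$ if $s\ge\theta_{j-1}$ and $t<\theta_j$.

**Lemma 7.** A set of rides can deliver a box by time $W$ if and only if it hits every cut of that box.

*Proof.* Suppose that rides with times $s_1<t_1\le s_2<\cdots<t_\ell\le W$ deliver the box. Given a cut, take the first $j$ with $t_j<\theta_j$. Then $s_j\ge\theta_{j-1}$, so ride $j$ hits the cut.

Conversely, suppose that delivery is impossible. Let $\theta_j$ be the earliest time at which the first $j$ legs can be completed, or $W+1$ if they cannot. This is a cut, and no ride hits it. ∎

The cuts of a box are paths through a layered graph, and a ride deletes some arcs between two consecutive layers. Dynamic programming therefore counts the cuts not yet hit, and the number that a further ride would hit, in polynomial time.

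The truck loop repeatedly adds a plan that hits many new cuts. There are at most $m(W+2)^L$ cuts, and some truck of the optimal schedule hits a fraction $1/\mathrm{OPT}$ of those remaining. If each plan is within a factor $\chi$ of the best, the loop ends with

$$O(\chi L\log N)\cdot\mathrm{OPT}\tag{5}$$

trucks. By Lemma 7, these trucks deliver every box on time.

### B. From One Truck to One Move

Assign each ride of a best plan to the smallest dyadic time interval containing it. The ride is on board at the midpoint of that interval. At a loss of a factor $O(L\log N)$, we keep only the rides with one leg index $j$ and one interval length.

The retained rides form at most $W$ consecutive groups. Each group has volume at most 1, and all its pickups precede all its deliveries.

We therefore try every $j$ and define a *move* from state $x$ to state $y$ as follows. It is a chain of pickups from $x$ to a junction state, followed by a chain of deliveries from the junction to $y$. It carries leg $j$ of distinct boxes of total volume at most 1. Apply Lemma 2 with cuts as tokens and with all choices of first and last state. If moves can be optimized within a factor $\gamma_0$, then

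$$\chi=O\big(L\log N\,(\gamma_0+rd)\big).\tag{6}$$

### C. Removing Times and Volumes

Fix $x$ and $y$, and guess the junction $(o,\tau)$ of a best move. The number of new cuts that a box contributes depends on its loading and unloading times. It cannot decrease if loading is later or unloading is earlier. We remove this dependence with a regret decomposition of the kind used by Friggstad and Swamy [12].

The *regret* of a pickup state $(u,s)$ is $\tau-s-T_{uo}$, and that of a delivery state $(v,t)$ is $t-\tau-T_{ov}$. Both are nonnegative integers. Group regrets into the classes $\{0\}$ and $[g,2g)$ for $g=1,2,4,\ldots$, labeling the first class by $g=0$. At a loss of a factor $O(\log^2N)$, we keep only the boxes with pickup class $g$ and delivery class $g'$, and we guess $g$ and $g'$.

Let $\Sigma_P$ consist of the states between $x$ and the junction with regret at most $g$. Let $\Sigma_Q$ consist of the states between the junction and $y$ with regret at most $g'$. Let $\mathcal A$ and $\mathcal B$ be the families of node sets of chains in $\Sigma_P$ and $\Sigma_Q$. Both families are closed under subsets.

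Delaying all retained pickups by $g$ gives a chain in $\Sigma_P$. Advancing all retained deliveries by $g'$ gives a chain in $\Sigma_Q$. So the retained endpoints form a pair in $\mathcal A\times\mathcal B$.

For each box $a$ whose leg $j$ is $(u,v)$, let $y_a$ be the number of new cuts hit by the nominal ride

$$(a,\;j,\;\tau-T_{uo}-g,\;\tau+T_{ov}+g').$$

For a retained box, $y_a$ is at least its original contribution. Conversely, any ride from a state of $\Sigma_P$ to a state of $\Sigma_Q$ contributes at least $y_a$. Different boxes have different cuts, so these values add.

Next we remove the capacity. Let $Y^*$ be the total value of the retained boxes, and guess a power of two $Y\in(Y^*/2,Y^*]$. Discard every box with $y_a<V_aY/2$, which loses at most $Y^*/2$.

From any remaining set of boxes of value $Y'$, we can extract a feasible load of value at least $\min\{Y',Y/4\}$. If one box has value at least $Y/4$, take it alone. Otherwise add boxes until the value reaches $Y/4$ or none remain. The value is then below $Y/2$, so the volume is below 1.

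Finally, sum the values $y_a$ over each ordered pair of nodes. Pairs worth less than a fraction $1/(2n^2)$ of the retained value contribute at most half of it. The other pairs lie in $O(\log n)$ dyadic ranges of value. We try every range and let $M$ be its 0–1 indicator matrix.

Up to a factor $O(\log^3N)$, optimizing a move has now been reduced to maximizing $M(A,B)$ over $\mathcal A\times\mathcal B$.

### D. The Exponent 2/5

Lemma 2 supplies oracles for $\mathcal A$ and $\mathcal B$ with factor $\gamma$. Here the tokens are nodes, a move covers the node of its final state, and we try all first and last states.

Let $(A,B)$ be optimal, with $K=M(A,B)>0$. We run three algorithms, and let $\nu$ be the best value found.

First, apply Lemma 1 to the transpose of $M$. It shows that some $A'\subseteq A$ has $K'=M(A',B)\ge K/(2J)$ and

$$\nu\ge\frac{K'|A'|}{8\gamma^2n}.\tag{7}$$

Second, apply Lemma 1 to $M$ itself. Its guarantee for the pair $(A',B)$ gives

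$$\nu^2\ge\frac{(K'/2J)^3}{2048\,\gamma^4|A'|\,n}.\tag{8}$$

Third, we adapt the monotone subsequence argument of Gupta et al. [5] to directed routes. Sort the $K'$ nonzero entries of $A'\times B$ by pickup order. By the Erdős–Szekeres theorem, at least $\sqrt{K'}$ of them are also monotone in delivery order. They form a chain in $\Sigma_P\times\Sigma_Q$, with the order on the second factor either kept or reversed.

Apply Lemma 2 to both product orders, letting a move cover the entry named by its final state. Every chain in either order projects to a pair in $\mathcal A\times\mathcal B$. Hence

$$\nu^2\ge K'/\gamma^2.\tag{9}$$

When we multiply (7), (8) and (9), the unknown size $|A'|$ cancels:

$$\nu^5\ge\frac{K'^{\,5}}{2^{17}\gamma^8J^3n^2}.$$

Thus $\nu=\Omega\big(K/(n^{2/5}(\gamma J)^{8/5})\big)$, and $\gamma_0=O(n^{2/5}N^{2\eta})$. By (5) and (6), the fleet has at most $O(L^2n^{2/5}N^{3\eta})\cdot\mathrm{OPT}$ trucks.

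Every guess has polynomially many values, and the two nested uses of Lemma 2 make $N^{O(1/\eta)}$ calls. Replacing $\eta$ by $\eta/3$ proves Theorem 2. ∎

## VII. Performance

For 23 nodes, the QUBO (3) has at most $44+5=49$ variables, regardless of the number of boxes or stops. The instances in [1] have about 2500 variables for 15 stops and about 200 for 5 stops. That paper reports that roughly 180 fully connected variables can be embedded on the D-Wave Advantage. By this count, (3) fits for every $n\le87$.

The gap in Theorem 1 between a good solver and none is unlikely to close. Zhao and Xiao [7] show that, under the Exponential Time Hypothesis, dial-a-ride has no deterministic polynomial-time $n^{1/(\log\log n)^c}$-approximation for some constant $c$, even with capacity $O(n)$.

This hardness transfers to fleet size. Ship full loads directly, which costs a constant factor and leaves $O(n^3)$ boxes. Guess $W$ between the optimal tour length and twice that length. Then $L=\kappa=\mathrm{OPT}=1$ and $t_a\le W/2$, and any $f$ truck routes can be joined into a tour of length $O(fW)$. Under the same hypothesis, no deterministic polynomial-time algorithm attains the polylogarithmic ratio that a constant-quality QUBO solver provides. We do not claim that an annealer has constant quality.

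Our results are worst-case bounds, and we have run no experiments. The constants are large, so the theorems do not imply that either workflow improves on the 61 trucks found in [1]. At $n=23$, the selection problem can also be solved by enumeration. On hardware, the polynomially large coefficients of (3) may limit accuracy. Our model has a single window and omits shift changes and loading times.

## VIII. Conclusions

A hybrid routing workflow can use linear-size QUBOs and still carry a guarantee for the whole supply chain. With spare time and bounded asymmetry, solver quality passes to the fleet size with a polylogarithmic loss in $n$, and a classical fallback attains the exponent $1/3$. With arbitrary driving times and an exact window, covering time cuts reduces multi-leg demand to single-truck problems and gives the exponent $2/5+\eta$.

We do not know whether either exponent is optimal. Up to constant factors, the selection problem contains densest $k$-subgraph, for which the best general ratio that we know is $n^{1/4+\eta}$ [13]. Closing the distance to that exponent, and extending the linear-size QUBO to arbitrary time matrices, remain open.
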